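\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title[Normalized solutions without smallness of the potential]
{Infinitely many normalized solutions to the Schr\"odinger equation with
decaying potential and general nonlinear term: mass super-critical case
without smallness or sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

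\begin{document}

\begin{abstract}
We look for pairs $(\lambda,u)\in\R\times H^1(\R^N)$, $N\ge2$, such that
$$
-\Delta u+V(x)u+\lambda u=g(u)\quad\hbox{in }\R^N,\qquad \int_{\R^N}u^2dx=a,
$$
where $g$ is mass super-critical and Sobolev sub-critical at infinity. Ding and
Zhong found one solution for each $a>0$ when $V\le0$ and $V$ satisfies smallness
conditions involving two radial derivatives. We prove that for each $a>0$ there
are infinitely many solutions for \emph{every} bounded potential tending to zero
at infinity, whatever its size, sign, regularity or symmetry. For $N\ge3$,
singularities in $L^{N-1}_{\rm loc}$ and small Hardy singularities are also
allowed. On $g\in C^1$ we impose the conditions of Ding and Zhong and the bound
$g'(s)s\le Cg(s)$, the inequalities being required only for large $s$.
No non-degeneracy is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A standing wave $\psi(x,t)=e^{i\lambda t}u(x)$ of the gauge invariant equation
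$i\partial_t\psi+\Delta\psi-V(x)\psi+g(\psi)=0$, with real profile $u$,
corresponds to a solution of
\begin{equation}\label{eq:main}
-\Delta u+V(x)u+\lambda u=g(u)\quad\hbox{in }\R^N,\qquad u\in H^1(\R^N).
\end{equation}
In the \emph{fixed frequency problem} the number $\lambda$ is given. Since the
evolution preserves the $L^2$-norm, it is also natural to prescribe
\begin{equation}\label{eq:mass}
\int_{\R^N}u^2dx=a>0
\end{equation}
and to regard $\lambda$ as unknown. This is the \emph{fixed mass problem}. Its
solutions, called normalized solutions, are the critical points of
$$
J[u]=\frac12\int_{\R^N}\big(|\nabla u|^2+V(x)u^2\big)dx-\int_{\R^N}G(u)dx,
\qquad G(s)=\int_0^sg(t)dt,
$$
under the constraint \eqref{eq:mass}. We are interested in the mass
super-critical case, where $G$ grows faster than $|s|^{2+4/N}$ and $J$ is not
bounded below on the constraint.

\subsection{Earlier work without potential}
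For $V\equiv0$ and $g(u)=|u|^{p-2}u$, $2+\frac4N<p<2^*$, scaling and the theorem of
Kwong \cite{Kwong} give exactly one positive solution of each mass, up to
translations. Jeanjean \cite{Jeanjean} treated non-homogeneous $g$ by a mountain
pass argument on the constraint, and Bartsch and de Valeriola \cite{BdV} found
infinitely many radial solutions. See \cite{IT,JL} for later developments. In
these works the Pohozaev identity yields bounded Palais--Smale sequences and
the sign of $\lambda$.

\subsection{Earlier work with a potential}
When $V\not\equiv0$ the Pohozaev identity contains the term
$\int\langle\nabla V,x\rangle u^2$, which is usually controlled by a smallness
assumption. A sign condition on $V$ then serves to compare $J$ with the
functional at infinity. For pure powers this was carried out by Bartsch, Molle,
Rizzi and Verzini \cite{BMRV} when $V\ge0$, and by Molle, Riey and Verzini
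\cite{MRV} when $V\le0$. Both papers reach all masses if $\|V\|_{N/2}$ and
$\||x|V\|_N$ are small. Ding and Zhong \cite{DZ} reached all masses for general
$g$, with $V\le0$ subject to three smallness conditions recalled in
Section~\ref{sec:results}.

Bartsch, Qi and Zou \cite{BQZ}, and then Lin and Lv \cite{LL}, approximate $\R^N$ by
large domains, under assumptions on $V$ and $\nabla V$. Results which avoid the
Pohozaev identity concern small masses: see \cite{PPVV} for potentials with a
non-degenerate critical point, Carrillo and Jeanjean \cite{CJ} for bounded radial
potentials, and \cite{HIJ} for periodic ones.

Here we show that, for the solvability of \eqref{eq:main}--\eqref{eq:mass} at
every mass, the potential need not be small, signed, differentiable or symmetric,
and it need not decay at any particular rate. Moreover there are always
infinitely many solutions.

The reason is easy to see for bounded $V$. At a large frequency, a single bump
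has small mass, because $g$ is mass super-critical, and large energy, because $g$
is Sobolev sub-critical. We therefore distribute the mass $a$ among many bumps.
The potential energy of all of them together is at most $a\|V\|_\infty$, which is
negligible compared with the energy of just one. If the bumps are bound into a
sufficiently stiff structure, the potential can move the structure but cannot
break it.

\begin{remark}
Several ingredients come from earlier work.
\begin{itemize}
\item[(1)] Reaching a prescribed mass with many bumps of small mass is an idea
used by Pierotti and Verzini \cite{PV} and Soave \cite{Soave} on symmetric
domains, and by Ackermann and Weth \cite{AW} for periodic potentials. We treat
the frequency as a variable of the functional, as Hirata and Tanaka \cite{HT} do.
\item[(2)] Balancing attracting chains of bumps against repelling ones is due to
Musso, Pacard and Wei \cite{MPW}, for the autonomous fixed frequency problem.
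See \cite{AMPW} for general networks and \cite{AMW} for non-degeneracy. Our
configuration is a variant of the one in \cite{MPW}. We need estimates without
symmetry which are uniform in the number of bumps, and we prove them below.
\item[(3)] Finding a critical point through a complete gradient trajectory is in
the spirit of Conley and Zehnder \cite{CZ}.
\end{itemize}
\end{remark}

Section~\ref{sec:results} contains the hypotheses and the theorem. In
Section~\ref{sec:reduction} we select a non-degenerate bump and reduce the problem
to finite dimensions. Section~\ref{sec:config} studies the configuration of
bumps, and Section~\ref{sec:proof} completes the proof. We write $\|\cdot\|_p$ for
the $L^p$-norm and $c,C$ for positive constants whose values may vary. As usual
$2^*=\frac{2N}{N-2}$, with $2^*=\infty$ if $N=2$.

\section{Hypotheses and main result}\label{sec:results}

Put $\widetilde G(s)=\frac12g(s)s-G(s)$. The main theorem of \cite{DZ} gives, for
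$N\ge3$ and each $a>0$, one solution of \eqref{eq:main}--\eqref{eq:mass} with
$\lambda>0$. There $g$ is continuous and odd, $\widetilde G\in C^1$, and
\begin{equation}\label{eq:DZg}
\alpha G(s)\le g(s)s\le\beta G(s),\qquad \widetilde G'(s)s\ge\alpha\widetilde G(s)
\qquad\hbox{for all }s\in\R,
\end{equation}
with $2+\frac4N<\alpha\le\beta<2^*$. The potential is non-positive, tends to zero
at infinity, and the three functions
\begin{equation}\label{eq:DZV}
V,\qquad \widetilde V=\tfrac12\langle\nabla V,x\rangle,\qquad
\big(\tfrac N2(\alpha-2)\widetilde V+\langle\nabla\widetilde V,x\rangle\big)_+
\end{equation}
are bounded, as quadratic forms, by explicit small multiples of $-\Delta$.

Our hypotheses on the nonlinearity are the following.
\begin{itemize}
\item[(H1)] $g\in C^1(\R)$ is odd.
\item[(H2)] There are $s_*>0$ and $2+\frac4N<\alpha\le\beta<2^*$ such that
$$0<\alpha G(s)\le g(s)s\le\beta G(s)\quad\hbox{for }s\ge s_*.$$
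\item[(H3)] There is $C_0$ such that
$\alpha\widetilde G(s)\le\widetilde G'(s)s\le C_0\widetilde G(s)$ for $s\ge s_*$.
\end{itemize}
For the potential we only limit the local singularities.
\begin{itemize}
\item[(V)] $V$ is measurable, $V(x)\to0$ as $|x|\to\infty$, and
$$
|V(x)|\le V_0(x)+\sum_{i=1}^I\frac{\mu_i}{|x-x_i|^2},\qquad
V_0\in L^q_{\rm loc}(\R^N),\quad x_i\in\R^N,\quad \mu_i\ge0.
$$
Here $q=N-1$ if $N\ge3$. If $N=2$, then $1<q<\infty$ and all $\mu_i$ vanish.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $N\ge2$ and let $g$ satisfy {\rm(H1)--(H3)}. There is $\mu_*=\mu_*(N,g)>0$ with
the following property. If $V$ satisfies {\rm(V)} with $\sum_i\mu_i\le\mu_*$, then
for every $a>0$ problem \eqref{eq:main}--\eqref{eq:mass} has a sequence of weak
solutions $(\lambda_n,u_n)\in\R^+\times H^1(\R^N)$ such that $u_n$ changes sign and
$$\lambda_n\to+\infty,\qquad J[u_n]\to+\infty.$$
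In particular, this holds for every $V\in L^\infty(\R^N)$ tending to zero at
infinity.
\end{theorem}

\begin{remark}
No smallness is asked of $V_0$. For $N=3$ every $V\in L^2_{\rm loc}$ tending to zero
is allowed. For $N\ge3$ so is every finite sum of terms $c_i|x-x_i|^{-t_i}$ with
$0<t_i<2$ and $c_i\in\R$. For $2+\frac4N<p<2^*$, conditions (H1)--(H3) hold for
$$
|s|^{p-2}s+\sum_{i=1}^mc_i|s|^{p_i-2}s\qquad(2<p_i<p,\ c_i\in\R),
$$
which includes combinations of mass sub-critical and super-critical terms. They
also hold for $|s|^{p-2}s\,(1+\eps\sin\log|s|)$ with $\eps$ small, which is not
asymptotic to a power.
\end{remark}

\begin{remark}
The main restrictions in the statement are necessary.
\begin{itemize}
\item[(1)] Boundedness of $V$ alone is not enough. For a pure power and
$V=\arctan x_1$ there is no solution, see \cite[Proposition 1.10]{MRV}.
\item[(2)] One cannot allow $\beta=2^*$. For $V\equiv0$ and the critical power, the
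Pohozaev identity forces $\lambda=0$.
\item[(3)] One cannot take $N=1$, nor ask for $u_n\ge0$. In both cases, for
$V\equiv0$ and a pure power, the mass determines $\lambda$.
\end{itemize}
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} dispenses with the sign of $V$ and with the smallness of
\eqref{eq:DZV}, needs \eqref{eq:DZg} only for large $s$, and gives infinitely many
solutions. It does not contain every case of \cite{DZ}. We add $g\in C^1$ and the
upper bound in (H3), which is equivalent to $g'(s)s\le Cg(s)$ for $s\ge s_*$. Also,
some form-small singular potentials are not covered by (V), and $\mu_*$ is not
explicit. We do not know whether these restrictions can be removed. Finally, our
solutions are excited states, while the solution in \cite{DZ} is a ground state.
\end{remark}

\section{A non-degenerate profile and a finite dimensional reduction}
\label{sec:reduction}

\subsection{The profile}
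Below, $F$ and $F_n$ are the primitives of $f$ and $f_n$ vanishing at $0$.

\begin{lemma}\label{lem:profile}
There are $\kappa_n,\Lambda_n\to\infty$ with
$c\kappa_n^{\alpha-2}\le\Lambda_n\le C\kappa_n^{\beta-2}$ such that the functions
$f_n(s)=g(\kappa_ns)/(\Lambda_n\kappa_n)$ satisfy
\begin{equation}\label{eq:fn}
|f_n'(s)|\le C\big(|s|^{\alpha-2}+|s|^{\beta-2}+\Lambda_n^{-1}\big)
\end{equation}
and converge locally uniformly to a locally Lipschitz function $f$ with the
following properties. The equation $-\Delta U+U=f(U)$ has a positive radial
solution $U\in H^1(\R^N)$ with $U'(r)<0$ for $r>0$, and
\begin{itemize}
\item[(i)] the kernel of $L=-\Delta+1-f'(U)$ is spanned by
$\partial_1U,\dots,\partial_NU$;
\item[(ii)] the radial solution $Y$ of $LY=-U$ satisfies $\Upsilon:=\int UY\ne0$;
\item[(iii)] $\frac12\|\nabla U\|_2^2-\int F(U)>0$.
\end{itemize}
\end{lemma}

Note that $f'(U)$ is defined almost everywhere, because $U'<0$.

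\begin{proof}
\emph{Step 1: the limit nonlinearity.} By (H2), $G(s)s^{-\alpha}$ is non-decreasing
and $G(s)s^{-\beta}$ is non-increasing on $[s_*,\infty)$. Since
$2\widetilde G'(s)=g'(s)s-g(s)$, (H3) gives $0<g'(s)\le CG(s)/s^2$ there. Hence
$c\kappa^{\alpha-2}\le g(\kappa)/\kappa\le C\kappa^{\beta-2}$ for $\kappa\ge s_*$, and the
derivative of $s\mapsto g(\kappa s)/g(\kappa)$ is bounded by
$C(|s|^{\alpha-2}+|s|^{\beta-2}+\kappa/g(\kappa))$. Along some $\kappa_n\to\infty$ these
functions converge locally uniformly to an odd $f$ with $f(1)=1$ and
$|f'(s)|\le C(|s|^{\alpha-2}+|s|^{\beta-2})$. Put $\widetilde F(s)=\frac12f(s)s-F(s)$.
Passing to the limit in (H2) and in the monotonicity of
$\widetilde G(s)s^{-\alpha}$, we get
\begin{equation}\label{eq:f}
0<\alpha F(s)\le f(s)s\le\beta F(s),\qquad
\widetilde F'(s)s\ge\alpha\widetilde F(s)>0\qquad\hbox{for a.e. }s>0.
\end{equation}
In particular $f(s)/s$ is strictly increasing on $(0,\infty)$. It is enough to
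prove the assertions for $-\Delta U+\omega_*U=f(U)$ with some $\omega_*>0$. Indeed,
we then take $\Lambda_n=\omega_*g(\kappa_n)/\kappa_n$ and replace $f$ and $U$ by
$f/\omega_*$ and $U(\cdot/\sqrt{\omega_*})$.

\emph{Step 2: the choice of the frequency.} Let
$$
S_\omega(v)=\frac12\int(|\nabla v|^2+\omega v^2)-\int F(v),\qquad
\Theta(\omega)=\inf_{v\ne0}\max_{t>0}S_\omega(tv).
$$
It is classical that, for such $f$, the level $\Theta(\omega)$ is attained at a
positive, radially non-increasing solution. One minimizes on the Nehari manifold
\cite{SW}, using symmetrization and the compact embedding of radial functions
\cite{BL}. This solution decays exponentially with its first two derivatives,
and its radial derivative is negative by the strong maximum principle.

From \eqref{eq:f} we get
$\Theta(\omega)\le\Theta(t\omega)\le t^{\alpha/(\alpha-2)}\Theta(\omega)$ for $t\ge1$, so
$\Theta$ is continuous. For $M$ large, $\Theta(\omega)+M(\omega-1)^2$ attains its
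minimum over $[\frac12,\frac32]$ at an interior point $\omega_*$. Thus
\begin{equation}\label{eq:touch}
\Theta(\omega_*+h)+\Theta(\omega_*-h)-2\Theta(\omega_*)\ge-2Mh^2
\qquad\hbox{for small }h.
\end{equation}
Let $U$ be a solution as above at $\omega_*$, and $L=-\Delta+\omega_*-f'(U)$. Then
\begin{equation}\label{eq:LU}
LU=-2\widetilde F'(U),\qquad L(x\cdot\nabla U)=-2\Delta U=2\big(f(U)-\omega_*U\big).
\end{equation}
In particular $\langle LU,U\rangle<0$. Fix $h\in\R$ and $\psi\in H^1$ with
$\langle LU,\psi\rangle=0$. Since $f$ is differentiable at $U(x)$ for a.e.\ $x$,
dominated convergence gives
\begin{align*}
S_{\omega_*+\eps h}\big((1+t)(U+\eps\psi)\big)
={}&\Theta(\omega_*)+\eps h\big(\tfrac12+t\big)\|U\|_2^2+\tfrac{t^2}2\langle LU,U\rangle\\
&+\eps^2\Big(\tfrac12\langle L\psi,\psi\rangle+h\int U\psi\Big)+o(t^2+\eps^2).
\end{align*}
The left side has a unique maximum point $t_\eps>-1$, and $t_\eps\to0$ as $\eps\to0$.
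Therefore
$$
\Theta(\omega_*+\eps h)\le\Theta(\omega_*)+\tfrac{\eps h}2\|U\|_2^2
+\eps^2\Big(\tfrac12\langle L\psi,\psi\rangle+h\int U\psi+Ch^2\Big)+o(\eps^2).
$$
Adding the inequalities for $\eps$ and $-\eps$ and using \eqref{eq:touch}, we find
$$
\tfrac12\langle L\psi,\psi\rangle+h\int U\psi+(C+M)h^2\ge0
\qquad\hbox{whenever }h\in\R,\ \langle LU,\psi\rangle=0.
$$
So $L$ has exactly one negative eigenvalue, and $\ker L$ is orthogonal to $U$.

\emph{Step 3: proof of (i).} We now use a known oscillation argument,
cf.\ \cite{CGNT}. Suppose $0\ne\psi\in\ker L$ is radial. The radial kernel is then
one dimensional, so a space of radial functions on which
$\langle L\cdot,\cdot\rangle\le0$ has dimension at most two. Restricting $\psi$ to
its nodal domains, we see that it changes sign at most once. Since $\psi\perp U$,
it changes sign exactly once, at some radius $r_*$. By \eqref{eq:LU} also
$\psi\perp f(U)$. Hence $\psi$ is orthogonal to
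$f(U)-\frac{f(U(r_*))}{U(r_*)}U$. This function also changes sign exactly at
$r_*$, a contradiction.

On spherical harmonics of degree one, $-U'>0$ is a zero mode of the radial
operator, so it is its simple ground state. The operators of higher degree are
strictly larger. This proves (i), and $Y$ is well defined.

\emph{Step 4: proof of (ii) and (iii).} The Pohozaev identity gives
$\|\nabla U\|_2^2=N\int\widetilde F(U)\ge\frac N2(\alpha-2)\int F(U)$, whence (iii). Let
$H=\frac N2U+x\cdot\nabla U$. Then $\int UH=0$, and by \eqref{eq:LU} and \eqref{eq:f},
$$
\langle LH,H\rangle=N(N+2)\int\widetilde F(U)-\frac{N^2}2\int\widetilde F'(U)U
\le N\Big(N+2-\frac{N\alpha}2\Big)\int\widetilde F(U)<0 .
$$
Hence the form of $L$ is non-negative on the hyperplane
$\{\langle LH,\cdot\rangle=0\}$, which contains $Y$. If $\Upsilon=0$, then
$\langle LY,Y\rangle=0$. By the Cauchy--Schwarz inequality $LY$ annihilates this
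hyperplane. It also annihilates $H$. So $U=-LY=0$, which is absurd.
\end{proof}

The substitution $u(x)=\kappa_nv(\sqrt{\Lambda_n}\,x)$, $\lambda=\omega\Lambda_n$ turns
\eqref{eq:main}--\eqref{eq:mass} into
\begin{equation}\label{eq:scaled}
-\Delta v+(\omega+V_n)v=f_n(v),\qquad \|v\|_2^2=a_n,
\end{equation}
where $V_n(x)=\Lambda_n^{-1}V(x/\sqrt{\Lambda_n})$ and
$a_n=a\Lambda_n^{N/2}\kappa_n^{-2}$. The inequalities $\alpha>2+\frac4N$ and
$\beta<2^*$ give, respectively,
\begin{equation}\label{eq:an}
a_n\to\infty,\qquad a_n/\Lambda_n\to0 .
\end{equation}

Fix $0<\theta\le\frac1{100}$ with $7\theta\le\alpha-2$. By comparison,
$U=O(e^{-(1-\theta)|x|})$ and $|Y|+|\nabla Y|=O(e^{-|x|/2})$. So
$f(U)=O(e^{-(1+5\theta)|x|})$, and variation of constants in the radial equation
yields
\begin{equation}\label{eq:UK}
|\nabla^i(U-K)(x)|\le Ce^{-(1+4\theta)|x|}\qquad(|x|\ge1,\ i=0,1,2).
\end{equation}
Here $K$ is the decaying radial solution of $-\Delta K+K=b_0\delta_0$, for some
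$b_0>0$. By the expansions of Bessel functions, all derivatives of $K$ are
$O(e^{-r})$ as $r\to\infty$, $K''>0$, and
\begin{equation}\label{eq:K}
-K'(r)=c\,r^{-\frac{N-1}2}e^{-r}\big(1+O(r^{-1})\big),\qquad
\mathsf L(r):=\frac{rK''(r)}{|K'(r)|}=r+\frac{N-1}2+O(r^{-1}).
\end{equation}

\subsection{The reduction}
Consider signs $s_1,\dots,s_k\in\{\pm1\}$ and centres $\xi=(\xi_1,\dots,\xi_k)$ with
$|\xi_i-\xi_j|>\ell-1$ for $i\ne j$. \emph{From now on $\ell$ is large, and $n$ is
large depending on $\ell$. Constants do not depend on $\ell,n,k,\xi$. The symbol
$o(1)$ denotes a quantity tending to zero as $\ell\to\infty$, uniformly in the
other parameters.}

Fix a radially non-increasing $\zeta\in C_c^\infty(B_1(0))$, $\zeta\not\equiv0$, and put
$$
U_j=U(\cdot-\xi_j),\quad Z_j=\nabla\zeta(\cdot-\xi_j),\quad
W=\sum_js_jU_j,\quad P_0=\sum_jf'(U_j),
$$
$$
d_j(x)=|x-\xi_j|,\qquad d=\min_jd_j,\qquad \rho=e^{-(\frac12+\theta)\ell}.
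$$
The matrix $\int\nabla\zeta\otimes\nabla U$ is a positive multiple of the identity.
Since the centres are separated, for $t>0$ we have
\begin{equation}\label{eq:sum}
\sum_ie^{-td_i}\le C_t(1+d)^Ne^{-td},\qquad \int e^{-td}dx\le C_tk .
\end{equation}
If $\xi_j$ is a centre nearest to $x$ and $i\ne j$, then $d+d_i\ge\ell-1$ and
$d_i\ge(\ell-1)/2$. Therefore
\begin{equation}\label{eq:far}
\big(e^{-6\theta d}+e^{-3\theta\ell}\big)e^{-d_i}\le C\rho\,e^{-\theta\ell}e^{-2\theta d_i}.
\end{equation}

We use the local norms
$$
\|\phi\|_x=\|\phi\|_{H^1(B_1(x))},\qquad \|h\|_x^*=\|h\|_{H^{-1}(B_1(x))},\qquad
[P]_x=\sup_{\|\phi\|_x\le1}\|P\phi\|_x^* .
$$
We have $[P]_x\le C\|P\|_{L^t(B_1(x))}$ for $t>N/2$, in particular for $t=q$ and for
$t=q_0:=\beta/(\beta-2)$. A partition of unity shows that
$|\int P\phi\psi|\le C\sup_x[P]_x\|\phi\|_{H^1}\|\psi\|_{H^1}$. By a \emph{weight} we
mean a function $w\ge0$ such that $w(x)\le e^{|x-x'|/2}w(x')$ for all $x,x'$.

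\begin{lemma}\label{lem:linear}
There is $\eps_0>0$ such that, if $\sup_x[P-P_0]_x\le\eps_0$, then for all
$h\in H^{-1}(\R^N)$ and $h_j\in\R^N$ the problem
$$
-\Delta\phi+\phi-P\phi=h+\sum_jc_j\cdot Z_j,\qquad \int\phi Z_j=h_j\quad(1\le j\le k)
$$
has a unique solution $\phi\in H^1(\R^N)$, $c_j\in\R^N$. If $w$ is a weight with
$\|h\|_x^*\le w(x)$ and $|h_j|\le w(\xi_j)$ for all $x$ and $j$, then
$\|\phi\|_x\le Cw(x)$ and $|c_j|\le Cw(\xi_j)$.
\end{lemma}

\begin{proof}
For $\eps_0$ small, $-\Delta+1-(P-P_0)$ is coercive and the remaining terms are
compact. So the problem is Fredholm of index zero, and it suffices to prove the
estimate. Adding a small constant to $w$, we may assume $\inf w>0$, so that
$\sup_x\|\phi\|_x/w(x)<\infty$. The term $(P-P_0)\phi$ can then be absorbed, and we
may take $P=P_0$. Testing with the components of $Z_j$ gives
$|c_j|\le C(\|\phi\|_{\xi_j}+\|h\|^*_{\xi_j})$.

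Suppose the estimate fails along a sequence with $\ell\to\infty$. After
translating and normalizing, we have weights and solutions such that $w(0)=1$,
$\|\phi\|_x\le w(x)$ for all $x$, $\|\phi\|_{H^1(B_1(0))}\ge\frac12$, and the data
divided by $w$ tend to zero uniformly. At most one centre stays bounded. Along a
subsequence $\phi$ converges weakly in $H^1_{\rm loc}$, and then strongly by the
equation, to some $\phi_*\ne0$. Local regularity gives $|\phi_*|\le Ce^{|x|/2}$.

If no centre stays bounded, then $\Delta\phi_*=\phi_*$, and this growth forces
$\phi_*=0$. Otherwise, after a translation, $L\phi_*=c_*\cdot\nabla\zeta$ and
$\int\phi_*\nabla\zeta=0$. Then
$\phi_*=(1-\Delta)^{-1}(f'(U)\phi_*+c_*\cdot\nabla\zeta)$. Since
$f'(U)=O(e^{-\theta|x|})$, finitely many iterations show that $\phi_*$ decays
exponentially. Testing with $\nabla U$ gives $c_*=0$, and
Lemma~\ref{lem:profile}(i) gives $\phi_*=0$. Both cases are contradictory.
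\end{proof}

The derivatives $f_n'$ need not converge pointwise. The next lemma is a
substitute.

\begin{lemma}\label{lem:cont}
For each $\eps>0$ there is $\eps'>0$ such that $\sup_x[f_n'(v)-P_0]_x\le\eps$ whenever
$\ell,n\ge1/\eps'$ and $\sup_x\|v-W\|_x\le\eps'$.
\end{lemma}

\begin{proof}
Otherwise the conclusion fails, after translations, on $B=B_1(0)$ along a
sequence with $\ell,n\to\infty$ and $v-W\to0$ in $H^1(B)$. If $d(0)\to\infty$, then
$f_n'(v)$ and $P_0$ tend to zero in $L^{q_0}(B)$ by \eqref{eq:fn}, a contradiction.
So, along a subsequence and up to a change of sign, $v\to U_*$ in $H^1(B)$ and
$P_0\to f'(U_*)$ in $L^{q_0}(B)$, where $U_*$ is a translate of $U$.

The sequence $f_n'(v)$ is bounded in $L^{q_0}(B)$. Let $P_*$ be a weak limit. Let
$\hat v$ be $v$ truncated at the heights $\pm2\|U\|_\infty$. Then $\hat v\to U_*$ in
$H^1(B)$, and $f_n'(\hat v)$ is bounded in $L^\infty$ with the same weak limit $P_*$.
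Passing to the limit in $f_n'(\hat v)\nabla\hat v=\nabla(f_n(\hat v))$ gives
$P_*\nabla U_*=f'(U_*)\nabla U_*$. As $\nabla U_*\ne0$ a.e., $P_*=f'(U_*)$. The products
of two elements of the unit ball of $H^1(B)$ form a precompact subset of
$L^{\beta/2}(B)$, the dual of $L^{q_0}(B)$. Hence $[f_n'(v)-P_0]_0\to0$, again a
contradiction.
\end{proof}

In the rest of this section we assume
\begin{equation}\label{eq:small}
|\omega-1|<2\rho,\qquad \sup_x[V_n]_x\le e^{-2\ell}.
\end{equation}
The second condition will be verified in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:red}
There is $\eps_1>0$ such that the problem
\begin{equation}\label{eq:proj}
-\Delta v+(\omega+V_n)v-f_n(v)=\sum_jc_j\cdot Z_j,\qquad \int vZ_j=0\quad(1\le j\le k)
\end{equation}
has exactly one solution with $v=W+\phi\in H^1(\R^N)$ and $\sup_x\|\phi\|_x\le\eps_1$.
It is of class $C^1$ in $(\xi,\omega)$, and
\begin{equation}\label{eq:phi}
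e^{\theta d(x)}\|\phi\|_x+|c_j|\le C\big(|\omega-1|+\rho e^{-\theta\ell}\big)\le C\rho .
\end{equation}
\end{lemma}

\begin{proof}
The problem is that of Lemma~\ref{lem:linear} with $P=P_0$, $h_j=-\int WZ_j$ and
$$
h=h(\phi)=f_n(W+\phi)-\sum_js_jf(U_j)-P_0\phi-(\omega-1+V_n)(W+\phi).
$$
Let $\xi_j$ be a centre nearest to $x$. For $|s|\le\sum_iU_i(x)$ we have
$|f'(s)|\le Ce^{-6\theta d(x)}$. Also $|f_n(W)-f(W)|/|W|^{1/2}\to0$ uniformly as
$n\to\infty$. So \eqref{eq:sum} and \eqref{eq:far} give, for $n$ large,
\begin{equation}\label{eq:err}
|f_n(W)-s_jf(U_j)|+\sum_{i\ne j}f(U_i)\le C\rho e^{-\theta\ell}e^{-\theta d(x)}
\qquad\hbox{on }B_1(x).
\end{equation}
Thus $\|h(0)\|_x^*\le C(|\omega-1|+\rho e^{-\theta\ell})e^{-\theta d(x)}$. Since
$\int U_jZ_j=0$, we also have $|h_j|\le C\rho e^{-\theta\ell}$.

By Lemma~\ref{lem:cont}, $\|h(\phi)-h(\phi')\|_x^*\le\eps\|\phi-\phi'\|_x$ in the class
considered, where $\eps$ is as small as we wish if $\eps_1$ is small and $\ell$ is
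large. Lemma~\ref{lem:linear} with the weight $e^{-\theta d}$ and the contraction
principle on $\{\phi:\|\phi\|_x\le\eps_1e^{-\theta d(x)}\hbox{ for all }x\}$ give existence
and \eqref{eq:phi}. Constant weights give uniqueness. The linearization of
\eqref{eq:proj} is invertible by Lemmas~\ref{lem:linear} and \ref{lem:cont}, so the
implicit function theorem gives the $C^1$ dependence.
\end{proof}

With this $v$, define
$$
\Phi(\xi,\omega)=\frac12\int\big(|\nabla v|^2+(\omega+V_n)v^2\big)-\int F_n(v)-\frac{\omega a_n}2 .
$$
Differentiating the constraints in \eqref{eq:proj}, we obtain
\begin{equation}\label{eq:grad}
\partial_\omega\Phi=\tfrac12\big(\|v\|_2^2-a_n\big),\qquad
\nabla_{\xi_j}\Phi=M_jc_j,\qquad M_j=\int v\,\nabla^2\zeta(\cdot-\xi_j).
\end{equation}
The matrix $M_j=-s_j\int\nabla\zeta\otimes\nabla U+o(1)$ is invertible. Hence $\Phi$ is
of class $C^2$, and \emph{each critical point of $\Phi$ gives a solution of}
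\eqref{eq:scaled}.

We write $v^0,\phi^0,c_j^0,\Phi^0$ for the objects obtained when $V_n$ is replaced by
$0$. By uniqueness, $\Phi^0$ is invariant under rigid motions of $\xi$.

\begin{lemma}\label{lem:der}
We have
\begin{equation}\label{eq:der}
\|\partial_{\xi_j}\phi^0\|_x\le C\rho e^{-\theta d_j(x)},\qquad
\|\partial_\omega v^0\|_x\le Ce^{-\theta d(x)},\qquad
\partial_\omega^2\Phi^0=k\big(\Upsilon+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
We omit the superscript. Since $f_n$ has sub-critical growth, \eqref{eq:phi} and
local elliptic regularity give $\|v\|_\infty\le C$. Then, by \eqref{eq:fn},
\begin{equation}\label{eq:fv}
[f_n'(v)]_x\le C\big(\|v\|_x^{7\theta}+\Lambda_n^{-1}\big)
\le C\big(e^{-6\theta d(x)}+e^{-3\theta\ell}\big).
\end{equation}
The derivative of $\phi$ with respect to $\xi_j$ in a unit direction $\mathbf e$
solves the problem of Lemma~\ref{lem:linear} with $P=f_n'(v)+1-\omega$ and
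$$
h=s_j\big(\omega-1+f'(U_j)-f_n'(v)\big)\partial_{\mathbf e}U_j-c_j\cdot\partial_{\mathbf e}Z_j,
$$
$$
h_j=-\int Z_j\,\partial_{\mathbf e}(v-s_jU_j),\qquad
h_i=s_j\int Z_i\,\partial_{\mathbf e}U_j\quad(i\ne j).
$$
In view of \eqref{eq:far} and \eqref{eq:phi}, the first estimate follows, with the
weight $C\rho e^{-\theta d_j}$, once we show that
$$
\big\|\big(f_n'(v)-f'(U_j)\big)\nabla U_j\big\|_x^*\le C\rho e^{-\theta d_j(x)}.
$$
If $\xi_j$ is not a centre nearest to $x$, this follows from \eqref{eq:fv} and
\eqref{eq:far}. If it is, we use the identity
$$
s_j\big(f_n'(v)-f'(U_j)\big)\nabla U_j
=\nabla\big(f_n(v)-s_jf(U_j)\big)-f_n'(v)\nabla\phi-\sum_{i\ne j}s_if_n'(v)\nabla U_i .
$$
The functions $f_n(v)-s_jf(U_j)$ and $f_n'(v)\nabla\phi$ are $O(\rho e^{-\theta d(x)})$ in
$L^2(B_1(x))$, by \eqref{eq:err}, \eqref{eq:phi} and the boundedness of $v$. The sum
is controlled by \eqref{eq:fv} and \eqref{eq:far}.

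Next let $Y_j=Y(\cdot-\xi_j)$. The function $\partial_\omega v-\sum_js_jY_j$ solves the
same linear problem with $h_j=o(1)$ and
$$
h=-\phi-\sum_js_j\big(\omega-1+f'(U_j)-f_n'(v)\big)Y_j .
$$
We use Lemma~\ref{lem:cont} for the nearest centre and the decay of $Y$ for the
others, and get $\|h\|_x^*\le o(1)e^{-\theta d(x)}$. Thus
$\|\partial_\omega v-\sum_js_jY_j\|_x\le o(1)e^{-\theta d(x)}$. This gives the second
estimate. The third follows from $\partial_\omega^2\Phi^0=\int v\,\partial_\omega v$ and
\eqref{eq:sum}.
\end{proof}

The effect of the potential is measured by the weight
$$\nu(x)=\sup_{x'}e^{-|x-x'|/2}[V_n]_{x'} .$$

\begin{lemma}\label{lem:pot}
We have $|\nabla_{\xi_j}(\Phi-\Phi^0)|\le C\nu(\xi_j)$ and
$|\partial_\omega(\Phi-\Phi^0)|\le Cke^{-2\ell}$. For fixed $\ell,n,k$, the function
$\Phi-\Phi^0$ and its first derivatives tend to zero uniformly as
$\min_j|\xi_j|\to\infty$.
\end{lemma}

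\begin{proof}
The difference $v-v^0$ solves the problem of Lemma~\ref{lem:linear} with
$$
P=1-\omega+\int_0^1f_n'\big(v^0+t(v-v^0)\big)dt,\qquad h=-V_nv,\qquad h_j=0 .
$$
Here $\|h\|_x^*\le C[V_n]_xe^{-\theta d(x)}$. The weight $C\nu$ gives
$\|v-v^0\|_x\le C\nu(x)$ and $|c_j-c_j^0|\le C\nu(\xi_j)$. The two bounds now follow
from \eqref{eq:grad}, \eqref{eq:small} and \eqref{eq:sum}. Since $V$ vanishes at
infinity, $\sup_x[V_n]_xe^{-\theta d(x)/2}\to0$ as $\min_j|\xi_j|\to\infty$. The weight
$e^{-\theta d/2}$ then shows that $v-v^0\to0$ in $H^1(\R^N)$ and $c_j-c_j^0\to0$. Also
$\int V_nv^2\to0$, and the last assertion follows.
\end{proof}

\section{A balanced configuration and the interaction forces}\label{sec:config}

Let $\varsigma=2\sin\frac\pi7<1$, and define $\ell'>\ell$ by
$K'(\ell')=\varsigma K'(\ell)$. By \eqref{eq:K}, $\ell'-\ell\to\log(1/\varsigma)>0$. The
continuous function $\varsigma\ell'/\ell$ is larger than $\varsigma$ and tends to
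$\varsigma$. So it is rational for arbitrarily large $\ell$, and we only use such
$\ell$. Let $m,m'$ be large integers with
\begin{equation}\label{eq:mm}
m\ell=\varsigma m'\ell' .
\end{equation}
In the plane $\mathbb C\times\{0\}\subset\R^N$ put $X_l=m'\ell'e^{2\pi\mathrm il/7}$,
$l\in\mathbb Z_7$. Consider the graph made of two concentric regular heptagons and
seven spokes. We divide its $21$ \emph{edges} into segments called \emph{bonds}:
\begin{itemize}
\item each inner side $[X_l,X_{l+1}]$ into $m$ bonds of length $\ell$;
\item each outer side $[2X_l,2X_{l+1}]$ into $2m$ bonds of length $\ell$;
\item each spoke $[X_l,2X_l]$ into $m'$ bonds of length $\ell'$.
\end{itemize}
The endpoints of the bonds form a configuration $\bar\xi$ of $k=7(3m+m'-1)$
centres. On the outer heptagon the signs alternate, with $+$ at its vertices. All
other signs are $+$.

Let $\cB$ be the set of bonds, oriented consistently along each edge. For a bond
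$b$ from $i$ to $j$ and $\eta\in(\R^N)^k$, put $s_b=s_is_j$ and
$(D\eta)_b=\eta_j-\eta_i$. On $(\R^N)^{\cB}$ we use the Euclidean product, its norm
$|\cdot|_2$, and $|y|_\infty=\max_b|y_b|$.

Let $t_{ij}$ be the least number of bonds joining $i$ to $j$. For given $i$ and
$t\ge1$, at most $Ct$ indices $j$ satisfy $t_{ij}\le t$. The shape of the graph is
fixed, so $|\bar\xi_i-\bar\xi_j|\ge c\ell t_{ij}$. Its smallest angle is
$\frac{5\pi}{14}$, so $|\bar\xi_i-\bar\xi_j|\ge2\ell\sin\frac{5\pi}{28}>1.06\,\ell$ if
$t_{ij}\ge2$.

Call $\xi$ \emph{admissible} if $|D\xi-D\bar\xi|_\infty<\frac12$. Then $\xi_i-\xi_j$
differs from $\bar\xi_i-\bar\xi_j$ by less than $t_{ij}/2$. So the centres are more
than $\ell-1$ apart, and
\begin{equation}\label{eq:geom}
\begin{gathered}
|\xi_i-\xi_j|\ge c\ell t_{ij},\qquad |\xi_i-\xi_j|\ge1.05\,\ell\quad\hbox{if }t_{ij}\ge2,\\
\hbox{a ball of radius $R\ge1$ contains at most $CR$ centres.}
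\end{gathered}
\end{equation}

The interaction along the bonds is
$$\Psi(y)=-b_0\sum_{b\in\cB}s_bK(y_b),\qquad y\in(\R^N\setminus\{0\})^{\cB}.$$
Let $\cX$ be the range of $D$, and let
$\cR=\{SD\bar\xi:S\hbox{ skew-symmetric}\}\subset\cX$ be the space of infinitesimal
rotations. Let $\cY$ be the orthogonal complement of $\cR$ in $\cX$, let $\Pi$ be the
orthogonal projection of $(\R^N)^{\cB}$ onto $\cY$, and put
$A=\Pi\,\nabla^2\Psi(D\bar\xi)|_{\cY}$.

\begin{lemma}\label{lem:rigid}
\begin{itemize}
\item[(i)] $\Pi\nabla\Psi(D\bar\xi)=0$, and $|\Pi y|_\infty\le C|y|_\infty$ for all $y$.
\item[(ii)] $|\varphi(A)y|_\infty\le C\max_{\operatorname{spec}A}|\varphi|\,|y|_\infty$ for every
function $\varphi$ and every $y\in\cY$.
\item[(iii)] All eigenvalues of $A$ have modulus at least
$\gamma:=c|K'(\ell)|/\ell$.
\item[(iv)] If $\xi$ is admissible, then
$\cX=\cY+\{SD\xi:S\hbox{ skew-symmetric}\}$.
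\end{itemize}
\end{lemma}

\begin{proof}
At an interior point of an edge the two forces cancel. At each of the $14$
vertices, the two sides exert a total radial force of size
$b_0\varsigma|K'(\ell)|$, and the spoke exerts the opposite force, of size
$b_0|K'(\ell')|$. So $\bar\xi$ is a critical point of $\Psi\circ D$.

Write $(\R^N)^{\cB}=\cE_0\oplus\cE_1$, where the elements of $\cE_0$ have zero sum on
each edge and those of $\cE_1$ are constant on each edge. Both projections are
bounded for $|\cdot|_\infty$. Since $\cE_0\subset\cX$ and $\cR\subset\cE_1$, we have
$\cY=\cE_0\oplus(\cY\cap\cE_1)$. On $\cE_1$ the norms $|\cdot|_\infty$ and
$k^{-1/2}|\cdot|_2$ are uniformly equivalent. This proves (i).

On a bond $b$ of length $r\in\{\ell,\ell'\}$, the Hessian of $\Psi$ is the form
\begin{equation}\label{eq:hess}
\frac{b_0s_b|K'(r)|}r\Big(|y_b^\perp|^2-\mathsf L(r)|y_b^\parallel|^2\Big),
\end{equation}
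where $\parallel$ and $\perp$ refer to the direction of the bond. This form depends
only on the edge. So $A$ preserves $\cE_0$ and $\cY\cap\cE_1$, and on $\cE_0$ it acts
bond by bond through \eqref{eq:hess}. This proves (ii), and also (iii) on $\cE_0$.

An element $y$ of $\cX\cap\cE_1$ comes from displacements of the $14$ vertices,
interpolated linearly along the edges. Write the displacements of $X_l$ and $2X_l$
as $w_l+w_l'$ and $2w_l+w_l'$. Put $L_1=\mathsf L(\ell')$, $L_2=\mathsf L(\ell)$ and
\begin{align*}
Q_1(w)&=\sum_l\big(|w_l^\perp|^2-L_1|w_l^\parallel|^2\big),\\
Q_2(w)&=\varsigma^{-2}\sum_l\big(|(w_{l+1}-w_l)^\perp|^2-L_2|(w_{l+1}-w_l)^\parallel|^2\big).
\end{align*}
The directions are those of the spokes in $Q_1$ and those of the sides in $Q_2$.
By \eqref{eq:hess} and \eqref{eq:mm}, $\langle\nabla^2\Psi(D\bar\xi)y,y\rangle$ equals
$b_0|K'(\ell')|/(m'\ell')$ times
\begin{equation}\label{eq:Q}
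Q_1(w)+Q_2(w+w')-\tfrac12Q_2(2w+w')=(Q_1-Q_2)(w)+\tfrac12Q_2(w').
\end{equation}
We expand in the Fourier modes $e^{2\pi\mathrm ipl/7}$, $|p|\le3$, and omit a common
factor $7$.

In each of the $N-2$ directions normal to the plane, $Q_1$ has symbol $1$ and $Q_2$
has symbol $\sin^2\frac{\pi p}7/\sin^2\frac\pi7$. So $Q_1-Q_2$ vanishes only for
$p=\pm1$, and $Q_2$ only for $p=0$.

In the plane, let the radial and tangential components have amplitudes $u_1$ and
$-\mathrm iu_2$. With $\mathsf c=\cos\frac{\pi p}7$ and
$\mathsf s=\sin\frac{\pi p}7\cot\frac\pi7$, we find
$$
Q_1=|u_2|^2-L_1|u_1|^2,\qquad
Q_2=|\mathsf su_1+\mathsf cu_2|^2-L_2|\mathsf cu_1+\mathsf su_2|^2 .
$$
These $2\times2$ forms have entries $O(\ell)$, and
$$
\det Q_2=-L_2(\mathsf c^2-\mathsf s^2)^2,\qquad
\det(Q_1-Q_2)=-L_1L_2\mathsf s^2+O(\ell).
$$
The first determinant vanishes only for $p=\pm1$, where
$Q_2=(1-L_2)\mathsf c^2|u_1\pm u_2|^2$. The second has order $\ell^2$ unless $p=0$,
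where $Q_1-Q_2=(L_2-L_1)|u_1|^2$. By \eqref{eq:K},
$L_1-L_2\to\log(1/\varsigma)\ne0$.

So the non-zero eigenvalues of \eqref{eq:Q} have modulus at least $c$, and its
kernel has dimension $3(N-2)+3$. This is the dimension of the space of
infinitesimal rigid motions of a planar figure in $\R^N$. These motions lie in the
kernel because $\bar\xi$ is critical, so they fill it. Finally, $m'|y|_2^2$ is
comparable to the squared distance from $(w,w')$ to the translations. The min-max
principle now gives (iii) on $\cY\cap\cE_1$.

For (iv), consider the skew-symmetric $S$ whose lower $(N-2)\times(N-2)$ block is
zero. The map $S\mapsto SD\bar\xi$ sends them onto $\cR$, and
$$|SD\bar\xi|_2\ge c\ell\sqrt k\,|S|,\qquad |S(D\xi-D\bar\xi)|_2\le C\sqrt k\,|S| .$$
Hence the map sending $S$ to the projection of $SD\xi$ onto $\cR$ is injective, and
so it is onto $\cR$.
\end{proof}

A small error in the force on each bump would not be good enough, since such
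errors add up along a long chain. The next proposition shows that the error is a
small change of the tension in each bond. Dots denote derivatives along a
variation $(\dot\xi,\dot\omega)$.

\begin{proposition}\label{prop:force}
There are a constant $C_1$ and a $C^1$ function $\sigma(\xi,\omega)\in(\R^N)^{\cB}$,
defined for admissible $\xi$ and $|\omega-1|<2\rho$, such that
$$
\partial_\xi\Phi^0(\xi,\omega)\,\eta=\big\langle\nabla\Psi(D\xi)+\sigma(\xi,\omega),D\eta\big\rangle
\qquad\hbox{for all }\eta\in(\R^N)^k
$$
and, with $\tau=\ell^{C_1}e^{-(1+\theta)\ell}$,
$$
|\sigma|_\infty\le\tau,\qquad
|\dot\sigma|_\infty\le\tau|D\dot\xi|_\infty+\sqrt\tau\,|\dot\omega| .
$$
\end{proposition}

\begin{proof}
We write $v=v^0$.

\emph{Step 1: a partition of unity.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$\hat\chi_j=\prod_{i\ne j}\chi(d_j-d_i),\qquad \chi_j=\hat\chi_j\Big/\sum_i\hat\chi_i .$$
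The denominator is at least $1$. We have $\chi_j=1$ where $d_j\le\frac\ell2-1$, and
$\chi_j=0$ where $d_j\ge d+1$. Near a given $x$, these functions involve only the at
most $C(1+d)^N$ centres with $d_i\le d+1$. So their first and second derivatives in
$(x,\xi)$ vanish for $d<\frac\ell2-1$ and are $O(d^C)$ elsewhere.

\emph{Step 2: forces as fluxes.} Define
$$
T_0(v)=\nabla v\otimes\nabla v-\tfrac12(|\nabla v|^2+v^2)\,\mathrm{Id},\qquad
T(v)=T_0(v)+\big(F_n(v)-\tfrac{\omega-1}2v^2\big)\mathrm{Id}.
$$
By \eqref{eq:proj}, $\operatorname{div}T(v)=-(\sum_ic_i^0\cdot Z_i)\nabla v$. With
\eqref{eq:grad} this gives
$$\nabla_{\xi_j}\Phi^0=-\int T(v)\nabla\chi_j .$$

Let $K_\xi=\sum_is_iK(\cdot-\xi_i)$ and
$\Phi^K(\xi)=-b_0\sum_{i<j}s_is_jK(\xi_j-\xi_i)$. The tensor $T_0(K_\xi)$ is divergence
free away from the centres. So $-\int T_0(K_\xi)\nabla\chi_j$ is its flux through
$\partial B_1(\xi_j)$. Write $K_\xi=s_jK(\cdot-\xi_j)+K^{(j)}$. The flux of
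$T_0(K(\cdot-\xi_j))$ vanishes by symmetry, and that of $T_0(K^{(j)})$ by the
divergence theorem. The mixed term has divergence
$-b_0s_j\delta_{\xi_j}\nabla K^{(j)}$ in the ball. Hence the flux is
$-b_0s_j\nabla K^{(j)}(\xi_j)=\nabla_{\xi_j}\Phi^K$.

Put $E=T(v)-T_0(K_\xi)$. Since $\sum_i\chi_i=1$, we obtain
\begin{equation}\label{eq:rij}
\partial_\xi(\Phi^0-\Phi^K)\,\eta=\sum_{i\ne j}r_{ij}\cdot(\eta_j-\eta_i),\qquad
r_{ij}=-\int\chi_i\,E\,\nabla\chi_j .
\end{equation}

\emph{Step 3: estimates.} We claim that
\begin{equation}\label{eq:rest}
\begin{aligned}
t_{ij}^4|r_{ij}|&\le\ell^Ce^{-(1+\theta)\ell},\\
t_{ij}^4|\dot r_{ij}|&\le\ell^C\big(e^{-(1+\theta)\ell}|D\dot\xi|_\infty
+e^{-(1+\theta)\ell/2}|\dot\omega|\big).
\end{aligned}
\end{equation}
Let $x$ be within distance $1$ of the support of $\chi_i\nabla\chi_j$. Then
$d\ge\frac\ell2-2$ and $d_i,d_j\le d+3$, so $t_{ij}\le Cd$. Denote by $\Omega(x)$ any
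function of the form $d^Ce^{-\theta(d-\ell/2)}$.

First take $\dot\omega=0$ and $|D\dot\xi|_\infty\le1$. As $r_{ij}$ is translation
invariant, we may assume $\dot\xi_j=0$. Then \eqref{eq:geom} gives
$|\dot\xi_l|\le t_{lj}\le Cd_l(x)$ for every index $l$. Let $\psi=v-K_\xi$. By
\eqref{eq:UK}, \eqref{eq:phi} and \eqref{eq:der},
$$
\|K_\xi\|_x+\|\dot K_\xi\|_x\le e^{-\ell/2}\Omega(x),\qquad
\|\psi\|_x+\|\dot\psi\|_x\le\rho\,\Omega(x).
$$
By \eqref{eq:fn} and H\"older's inequality, as in \eqref{eq:fv},
$$
\int_{B_1(x)}\big(|F_n(v)|+|f_n(v)\dot v|\big)
\le Ce^{-3\theta\ell}\|v\|_x\big(\|v\|_x+\|\dot v\|_x\big).
$$
Since $T_0$ is quadratic and $|\omega-1|<2\rho$, it follows that
$$
\|E\|_{L^1(B_1(x))}+\|\dot E\|_{L^1(B_1(x))}\le e^{-(1+\theta)\ell}\Omega(x)^2 .
$$
For the frequency, \eqref{eq:der} gives
$\|\partial_\omega v\|_x\le e^{-\theta\ell/2}\Omega(x)$, and so
$$\|\partial_\omega E\|_{L^1(B_1(x))}\le e^{-(1+\theta)\ell/2}\Omega(x)^2 .$$
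The factor $t_{ij}^4$ and the derivatives of the partition of unity are absorbed
in $\Omega$. Since $|d-d_j|\le3$, the integral of $\Omega^2$ over the relevant $x$ is
at most $\ell^C$. This proves \eqref{eq:rest}.

\emph{Step 4: conclusion.} The difference $\Phi^K-\Psi\circ D$ is the sum over the
pairs with $t_{ij}\ge2$. Its derivative has the form \eqref{eq:rij}, with
coefficients $-\frac12b_0s_is_j\nabla K(\xi_j-\xi_i)$. These satisfy \eqref{eq:rest},
because $t_{ij}^5e^{-|\xi_i-\xi_j|}\le Ce^{-1.02\ell}$ by \eqref{eq:geom}. We add them
to $r_{ij}$.

For each pair fix a shortest path, and write $\eta_j-\eta_i$ as the sum of the
$\pm(D\eta)_b$ along it. Let $\sigma_b$ be the resulting coefficient of $(D\eta)_b$.
A given bond lies on at most $Ct^2$ of the paths of length $t$. Since
$\sum_tt^{-2}<\infty$, the bounds on $\sigma$ follow from \eqref{eq:rest}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

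\begin{proof}
Put $\delta=e^{-\theta\ell/2}$. By \eqref{eq:K}, $\gamma\ge\ell^{-C}e^{-\ell}$, so
\begin{equation}\label{eq:scales}
\tau=o(1)\gamma\delta,\qquad e^{-\ell}\delta=o(1)\gamma .
\end{equation}
We fix $\ell$ so large that the preceding results and the estimates below apply.
This choice depends only on $N$ and $g$. The pairs $(m,m')$ satisfying
\eqref{eq:mm} are the multiples of a fixed pair. So by \eqref{eq:an} we can choose
them, depending on $n$, in such a way that
\begin{equation}\label{eq:k}
a_n/k\to\|U\|_2^2,\qquad k/\Lambda_n\to0\qquad(n\to\infty).
\end{equation}
We show that $\Phi$ has a critical point for all large $n$.

\emph{Step 1: the total force of the potential is small.} We claim that, for
$\mu_*$ small and $n$ large,
\begin{equation}\label{eq:total}
\sum_j\nu(\xi_j)\le e^{-2\ell}
\end{equation}
for every image $\xi$ of an admissible configuration under a rigid motion. Any
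point is a centre of such a $\xi$, so this also proves the second condition in
\eqref{eq:small}.

Let $\eps=\Lambda_n^{-1/2}$. Choose $R\ge1$ with $|V|\le1$ outside $B_R(0)$. For $M\ge1$
let $V_M=V_0\mathbf 1_{\{|x|<R,\,V_0>M\}}$. Then
$$
|V_n(x)|\le\eps^2M+\eps^2V_M(\eps x)+\sum_i\mu_i|x-x_i/\eps|^{-2},
$$
and we estimate the contributions of the three terms separately.

The first contributes at most $CMk\eps^2$, which tends to zero by \eqref{eq:k}.

By Hardy's inequality, the weight associated with $|x|^{-2}$ is at most
$C(1+|x|)^{-2}$. By the last line of \eqref{eq:geom}, the third term contributes at
most $C\sum_i\mu_i$. We choose $\mu_*$ so that $C\mu_*\le\frac13e^{-2\ell}$.

The weight $\nu_M$ associated with the second term satisfies
$$\nu_M(x)^q\le C\int e^{-|x-x'|/2}\big(\eps^2V_M(\eps x')\big)^qdx' .$$
So $\sum_j\nu_M(\xi_j)^q\le C\eps^{2q-N}\|V_M\|_q^q$. At most $CR/\eps$ centres lie in
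$B_{2R/\eps}(0)$. By H\"older's inequality and $q\ge N-1$, they contribute at most
$$
C(R/\eps)^{1-1/q}\eps^{2-N/q}\|V_M\|_q\le CR\|V_M\|_q .
$$
We fix $M$ so large that this is at most $\frac13e^{-2\ell}$. The other centres
contribute $O(ke^{-R/(2\eps)})$, which tends to zero. This proves \eqref{eq:total}.

\emph{Step 2: coordinates.} For $y\in\cY$ let $\eta(y)$ be defined by $D\eta(y)=y$ and
$\eta_1(y)=0$. Put
$$
\cD=\{(y,\omega)\in\cY\times\R:\ |y|_\infty\le\delta,\ |\omega-1|\le\rho\}.
$$
For $z\in\R^N$, $\mathcal O\in SO(N)$ and $(y,\omega)$ near $\cD$, define
$$
\cF(z,\mathcal O,y,\omega)=\Phi\big(z+\mathcal O(\bar\xi+\eta(y)),\omega\big),\qquad
\cF^0(y,\omega)=\Phi^0\big(\bar\xi+\eta(y),\omega\big).
$$
By Lemma~\ref{lem:rigid}(iv) this parametrization of the centres is a submersion.
So critical points of $\cF$ give critical points of $\Phi$. We claim that, for
$(y,\omega)\in\cD$,
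\begin{equation}\label{eq:normal}
\begin{aligned}
\nabla_y\cF&=Ay+R_1,& |R_1|_\infty&\le C\tau,\\
\partial_\omega\cF&=k\Upsilon(\omega-1)+R_2,\qquad& |R_2|&\le\tfrac12k|\Upsilon|\rho .
\end{aligned}
\end{equation}

By Proposition~\ref{prop:force}, $\nabla_y\cF^0=\Pi(\nabla\Psi(D\bar\xi+y)+\sigma)$.
By Lemma~\ref{lem:rigid}(i) and Taylor's formula on each bond, this differs from
$Ay$ by at most $C(e^{-\ell}\delta^2+\tau)\le C\tau$ in the norm $|\cdot|_\infty$. Each
$\eta_j(y)$ is a signed sum of the $y_b$ along a path. So Lemma~\ref{lem:pot} and
\eqref{eq:total} give
$$|\nabla_y(\cF-\cF^0)|_\infty\le C\sum_j\nu(\xi_j)\le Ce^{-2\ell}.$$
This proves the first line of \eqref{eq:normal}.

At $\omega=1$, \eqref{eq:phi} and \eqref{eq:sum} give
$\|v^0\|_2^2=k\|U\|_2^2+O(k\rho e^{-\theta\ell})$. By \eqref{eq:grad} and \eqref{eq:k},
$|\partial_\omega\cF^0(y,1)|\le Ck\rho e^{-\theta\ell}$ for $n$ large. The second line of
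\eqref{eq:normal} now follows from Lemmas~\ref{lem:der} and \ref{lem:pot}. From here
on a large $n$ is fixed.

\emph{Step 3: $\cF^0$ has at most one critical point in $\cD$.} Let
$(\tilde y,\tilde\omega)$ be the difference of two critical points. We integrate the
derivative of $\nabla_y\cF^0$ along the segment between them.
Lemma~\ref{lem:rigid} and Proposition~\ref{prop:force} give
$$
\gamma|\tilde y|_\infty\le C|A\tilde y|_\infty
\le C(e^{-\ell}\delta+\tau)|\tilde y|_\infty+C\sqrt\tau\,|\tilde\omega| .
$$
By the symmetry of second derivatives,
$$
|\partial_y\partial_\omega\cF^0\,\tilde y|=|\langle\partial_\omega\sigma,\tilde y\rangle|
\le Ck\sqrt\tau\,|\tilde y|_\infty .
$$
Since $\partial_\omega^2\cF^0=k(\Upsilon+o(1))$, integrating the derivative of
$\partial_\omega\cF^0$ gives $|\tilde\omega|\le C\sqrt\tau\,|\tilde y|_\infty$. By
\eqref{eq:scales}, $\tilde y=0$ and $\tilde\omega=0$.

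\emph{Step 4: a complete gradient trajectory.} We construct a solution of the
negative gradient flow of $\cF$ which stays in $\R^N\times SO(N)\times\cD$ for all
$t\in\R$. On this set $\cF$ is of class $C^2$, and $\cF$ and $\nabla\cF$ are bounded.

The set $C(\R,\cD)$ is closed and convex for the topology of locally uniform
convergence. Given $(y,\omega)\in C(\R,\cD)$, solve on $\R$ the equation
$$
\frac d{dt}(z,\mathcal O)=-\nabla_{(z,\mathcal O)}\cF\big(z,\mathcal O,y(t),\omega(t)\big),
\qquad (z,\mathcal O)(0)=(0,\mathrm{Id}).
$$
Evaluate $R_1$ and $R_2$ along the resulting curve. Let $(\hat y,\hat\omega)$ be the
unique bounded solution on $\R$ of
$$
\hat y'=-A\hat y-R_1(t),\qquad \hat\omega'=-k\Upsilon(\hat\omega-1)-R_2(t).
$$
Explicitly, $\hat y=-\Gamma*R_1$, where
$$
\Gamma(t)=e^{-tA}\mathbf 1_{(0,\infty)}(A)\quad(t>0),\qquad
\Gamma(t)=-e^{-tA}\mathbf 1_{(-\infty,0)}(A)\quad(t<0).
$$
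By Lemma~\ref{lem:rigid}(ii) and (iii), the norm of $\Gamma(t)$ for $|\cdot|_\infty$ is
at most $Ce^{-\gamma|t|}$. So \eqref{eq:normal} and \eqref{eq:scales} give
$|\hat y|_\infty\le C\tau/\gamma\le\delta$. Likewise $|\hat\omega-1|\le\rho/2$.

Thus $(y,\omega)\mapsto(\hat y,\hat\omega)$ maps $C(\R,\cD)$ into itself. It is continuous,
by continuous dependence for ordinary differential equations and dominated
convergence. Its image is equi-Lipschitz, hence precompact. The
Schauder--Tychonoff theorem gives a fixed point, which by \eqref{eq:normal} is the
required trajectory.

\emph{Step 5: a critical point.} Along this trajectory $\cF$ is bounded and
non-increasing, so $\int_{\R}|\nabla\cF|^2dt<\infty$. Choose $t_i^\pm\to\pm\infty$ along
which $\nabla\cF\to0$. If $z(t_i^+)$ or $z(t_i^-)$ has a bounded subsequence, we obtain
a critical point of $\cF$.

Suppose instead that $|z(t_i^\pm)|\to\infty$ for both signs. By Lemma~\ref{lem:pot},
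every limit point of $(y,\omega)(t_i^\pm)$ is a critical point of $\cF^0$ in $\cD$, and
$\cF-\cF^0\to0$ along both sequences. By Step 3, $\cF$ then has the same limit at
$t=-\infty$ and at $t=+\infty$. So the trajectory is constant, which contradicts
$|z(t_i^\pm)|\to\infty$.

\emph{Step 6: conclusion.} For every large $n$ we have found a solution
$(\omega_n,v_n)$ of \eqref{eq:scaled}. Hence
$$u_n(x)=\kappa_nv_n(\sqrt{\Lambda_n}\,x),\qquad \lambda_n=\omega_n\Lambda_n$$
solve \eqref{eq:main}--\eqref{eq:mass}, and $\lambda_n\ge\Lambda_n/2\to\infty$. By
\eqref{eq:phi}, $v_n$ is close to $s_jU_j$ on $B_1(\xi_j)$. Both signs occur, so $u_n$
changes sign. Finally, \eqref{eq:phi}, \eqref{eq:small} and \eqref{eq:sum} give
$$
J[u_n]=\frac{a\Lambda_nk}{a_n}\Big(\frac12\|\nabla U\|_2^2-\int F(U)+o(1)\Big).
$$
By Lemma~\ref{lem:profile}(iii) and the choice of $\ell$, the bracket is bounded below
by a positive constant. With \eqref{eq:k} we get $J[u_n]\to+\infty$.
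\end{proof}

\end{document}
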